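\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\par}
\def\qed{\hfill$\Box$\medskip}
\def\R{{\mathbb R}}

\title{A short answer to Bourgain's question on points and lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Suppose that each of $n^2$ lines in $\R^3$ passes through $n$ out of $s$
  given points, and that no plane contains $n$ of the lines. Solymosi and
  T\'oth proved that $s=\Omega(n^{11/4})$, and Guth and Katz raised this to the
  optimal $s=\Omega(n^3)$. We give a one-page proof of the optimal bound. It
  uses only linear algebra and polynomials in one variable along a single
  line, and it needs neither B\'ezout's theorem nor any differential geometry.
\end{abstract}

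\section{Introduction\label{sec:intro}}

By the theorem of Szemer\'edi and Trotter~\cite{SzT}, $s$ points and $m$ lines
form $O(s^{2/3}m^{2/3}+s+m)$ incidences. The estimate holds in every dimension,
and planar examples attain it. To do better in three-space, one has to prevent
the lines from gathering in a plane. Hypotheses of this kind also arise in the
Kakeya problem, for which incidence problems serve as discrete models.

With this analogy in mind, Bourgain~\cite{CL} asked in 2004 how few points can
supply each of $n^2$ lines in $\R^3$ with $n$ incidences, when no $n$ of the
lines are coplanar. Pairwise skew lines with $n$ points on each show that $n^3$
points can occur, whereas the Szemer\'edi-Trotter theorem guarantees only
$\Omega(n^{5/2})$. Solymosi and T\'oth~\cite{ST} obtained $\Omega(n^{11/4})$, and
Guth and Katz~\cite{GK1} then proved $\Omega(n^3)$. This note gives a simpler
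proof of both results.

\begin{theorem}\label{thm:main}
  Let $S$ be a set of $s$ points and $L$ a set of $n^2$ lines in $\R^3$. If
  each line of $L$ contains at least $n$ points of $S$, and no plane contains
  more than $n$ lines of $L$, then $s>n^3/384$. In particular,
  $s=\Omega(n^{11/4})$.
\end{theorem}

\paragraph{Related previous work.}
Solymosi and T\'oth combined cuttings with incidence bounds for lines and
reguli. Guth and Katz adapted Dvir's polynomial method~\cite{D1}. They place the
lines on a surface of low degree, and observe that a point on three of the lines
is either singular or {\em flat}, meaning that the second fundamental form
vanishes there. B\'ezout's theorem then limits the numbers of singular and flat
lines on any irreducible component other than a plane. Elekes, Kaplan, and
Sharir~\cite{EKS} simplified this argument (see also~\cite{D2,G1}), and
Ellenberg and Hablicsek~\cite{EH} carried it over to positive characteristic.
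Koll\'ar~\cite{K} used the arithmetic genus of curves to prove $s\geq n^3/50$,
a better constant than ours. More general incidence bounds, with longer proofs,
are due to Guth and Katz~\cite{GK2} over the reals and to Pham, Shen, Tran, and
Xue~\cite{PSTX} over other fields.

The argument closest to ours is outlined by Guth in the introduction
of~\cite{G2}, where he bases it on~\cite{EKS}. It has three steps. First, a
surface of degree $d$ has $O(d^2)$ singular lines, so most of the given lines
are not singular. Second, a line with more than $3d$ flat points is flat
throughout. Third, by differential geometry the tangent plane is constant along
a flat line (see also~\cite[Lemma~3.6]{SS}), so the lines that meet it at
nonsingular points are coplanar. We take from this outline the idea of finishing
with a constant tangent plane.

\paragraph{Proof techniques and Organization.}
Our starting point is that this ending requires only {\em one} nonsingular line.
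Once the poor points and lines have been deleted, any remaining line will do,
and a polynomial of minimum degree cannot be singular on all of them. So there
is no need to count singular lines, and B\'ezout's theorem and the factorization
of the polynomial drop out. Deletion and minimum degree are the devices with
which Kaplan, Sharir, and Shustin~\cite{KSS} and Quilodr\'an~\cite{Q} shortened
the proof of the joints theorem.

Flatness drops out as well. Along the chosen line, the slope of the tangent
plane is a rational function of one variable. Comparing two coefficients shows
that its derivative vanishes wherever two further lines cross at a nonsingular
point, and then the derivative has too many zeros. This function and its
critical points are classical tools for counting lines on quartic
surfaces~\cite{Se,RS}. What we contribute is the combination of these ideas into
a proof that invokes no theorem of incidence, algebraic, or differential
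geometry.

Section~\ref{sec:tan} contains two lemmas, one for finding a nonsingular point
and one for finding a plane. Section~\ref{sec:proof} derives
Theorem~\ref{thm:main} from them.

\section{Lines and tangent planes in three-space\label{sec:tan}}

All polynomials have real coefficients. A nonzero polynomial of degree $d$ in
one variable has at most $d$ roots. Hence a polynomial of degree $d$ on $\R^3$
with more than $d$ zeros on a line vanishes on that line.

\begin{lemma}\label{lem:min}
  For every nonempty finite set $P\subset\R^3$, there is a polynomial $f$ of
  degree $d<(6|P|)^{1/3}$ that vanishes on $P$ and satisfies $\nabla f(p)\neq 0$
  for some $p\in P$.
\end{lemma}

\begin{proof}
  Among the nonzero polynomials vanishing on $P$, let $f$ have the smallest
  degree $d$. Then $d\geq 1$, and evaluation on $P$ is injective on the space of
  polynomials of degree less than $d$. This space has dimension
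  $d(d+1)(d+2)/6$, so $d^3/6<|P|$. Some partial derivative of $f$ is a nonzero
  element of the same space, so it does not vanish on all of $P$. \qed
\end{proof}

\begin{lemma}\label{lem:plane}
  Let $f$ be a polynomial of degree $d$ that vanishes on every line of a set
  $M$, and let $\ell\in M$ pass through a point where $\nabla f\neq 0$. Suppose
  that $k\geq 3d$ points of $\ell$ are each incident to at least three lines
  of $M$. Then some plane contains at least $2(k-d)$ lines of $M$.
\end{lemma}

\begin{proof}
  Take $\ell$ as the $x$-axis. Since $f$ vanishes on $\ell$, we can write
  $$f=A(x)\,y+B(x)\,z+\sum_{i+j\geq 2}C_{ij}(x)\,y^iz^j,$$
  where $A$ and $B$ have degree less than $d$. On $\ell$ we have
  $\nabla f=(0,A,B)$, so after swapping $y$ and $z$ if necessary, $B$ is not the
  zero polynomial. Call one of the $k$ given points $(a,0,0)$ {\em good} if
  $B(a)\neq 0$. At least $k-d\geq 2d$ points are good.

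  Consider a line of $M\setminus\{\ell\}$ through a good point $(a,0,0)$, with
  direction $(u,v,w)$. The polynomial $f(a+ut,vt,wt)$ in $t$ is zero, and its
  coefficients of $t$ and $t^2$ give
  \begin{align}
    vA(a)+wB(a)&=0,\label{eq:one}\\
    u\bigl(vA'(a)+wB'(a)\bigr)+\sum_{i+j=2}C_{ij}(a)\,v^iw^j&=0.\label{eq:two}
  \end{align}
  If $v=0$, then (\ref{eq:one}) forces $w=0$, and the line is $\ell$. So we may
  scale the direction to have $v=1$, and then $w=-A(a)/B(a)$.

  At least two lines of $M\setminus\{\ell\}$ pass through this point. They have
  the same $v$ and $w$, and hence different $u$. Subtracting their
  equations~(\ref{eq:two}) yields $A'(a)+wB'(a)=0$, that is,
  $$A'(a)B(a)-A(a)B'(a)=0.$$
  The polynomial $A'B-AB'$ has degree less than $2d$ and a root for every good
  point, so it is zero. Thus the rational function $A/B$ has derivative zero,
  and $A=-cB$ for a constant $c$.

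  It follows that $w=c$ at every good point, so all lines of $M$ through good
  points lie in the plane $z=cy$. Each good point provides two such lines
  besides $\ell$, and none of these meets $\ell$ twice. This makes at least
  $2(k-d)$ lines. \qed
\end{proof}

\noindent{\bf Remark:}
Two lines per point would not suffice in Lemma~\ref{lem:plane}. The regulus
$z=xy$ contains the $x$-axis and a second line through each of its points, but
no three coplanar lines.

\section{Proof of the main theorem\label{sec:proof}}

Suppose that $s\leq n^3/384$. For as long as possible, delete a point of $S$ that
is incident to at most two remaining lines, or a line of $L$ that is incident to
at most $3n/4$ remaining points. We start with at least $n^3$ incidences and lose
at most
$$2s+\frac{3n}{4}\cdot n^2<n^3.$$
We are therefore left with nonempty sets $P\subseteq S$ and $M\subseteq L$ such
that each point of $P$ is on at least three lines of $M$, and each line of $M$
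contains more than $3n/4$ points of $P$.

Apply Lemma~\ref{lem:min} to $P$. It gives a point $p$ and a polynomial $f$ of
degree $d<(6s)^{1/3}\leq n/4$. Each line of $M$ contains more than $d$ zeros of
$f$, so $f$ vanishes on it. Let $\ell\in M$ be a line through $p$, and let $k$ be
the number of points of $P$ on $\ell$. Then $k>3n/4>3d$, and
Lemma~\ref{lem:plane} finds a plane with at least
$$2(k-d)>2\left(\frac{3n}{4}-\frac{n}{4}\right)=n$$
lines of $L$. This contradicts the hypothesis. \qed

\noindent{\bf Remark:}
For $s$ points and $m$ lines with at most $b$ lines in any plane, run the same
proof with the threshold $T=3(6s)^{1/3}+b/2$ in place of $3n/4$. If any incidence
survived, we would have $k>3d$ and $2(k-d)>b$, which is impossible. So there are
at most $2s+mT$ incidences. If each point is on at least three lines, then
$3s\leq 2s+mT$, and so $s=O(m^{3/2}+bm)$. This recovers the
Elekes-Kaplan-Sharir bound on triple points in the form stated
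in~\cite[Lecture~15]{G1}.

\begin{thebibliography}{99}
\small

\bibitem{CL} E.~Croot and V.~F.~Lev (eds.), Problems presented at the workshop
on Recent Trends in Additive Combinatorics, American Institute of Mathematics,
2004.

\bibitem{D1} Z.~Dvir, On the size of Kakeya sets in finite fields,
{\em J. Amer. Math. Soc.} {\bf 22} (2009), 1093--1097.

\bibitem{D2} Z.~Dvir, Incidence theorems and their applications,
{\em Found. Trends Theor. Comput. Sci.} {\bf 6} (2012), 257--393.

\bibitem{EKS} Gy.~Elekes, H.~Kaplan, and M.~Sharir, On lines, joints, and
incidences in three dimensions, {\em J. Combin. Theory Ser. A} {\bf 118} (2011),
962--977.

\bibitem{EH} J.~S.~Ellenberg and M.~Hablicsek, An incidence conjecture of
Bourgain over fields of positive characteristic, {\em Forum Math. Sigma} {\bf 4}
(2016); arXiv:1311.1479.

\bibitem{G1} L.~Guth, {\em The Polynomial Method}, lecture notes for 18.S997,
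MIT OpenCourseWare, Fall 2012.

\bibitem{G2} L.~Guth, Degree reduction and graininess for Kakeya-type sets in
$\R^3$, {\em Rev. Mat. Iberoam.} {\bf 32} (2016), 447--494; arXiv:1402.0518.

\bibitem{GK1} L.~Guth and N.~H.~Katz, Algebraic methods in discrete analogs of
the Kakeya problem, {\em Adv. Math.} {\bf 225} (2010), 2828--2839.

\bibitem{GK2} L.~Guth and N.~H.~Katz, On the Erd\H{o}s distinct distances problem
in the plane, {\em Ann. of Math.} {\bf 181} (2015), 155--190.

\bibitem{KSS} H.~Kaplan, M.~Sharir, and E.~Shustin, On lines and joints,
{\em Discrete Comput. Geom.} {\bf 44} (2010), 838--843.

\bibitem{K} J.~Koll\'ar, Szemer\'edi-Trotter-type theorems in dimension 3,
{\em Adv. Math.} {\bf 271} (2015), 30--61.

\bibitem{PSTX} T.~Pham, C.-Y.~Shen, D.~T.~Tran, and B.~Xue, Distance conjectures
via incidence theorems (also titled Quadratic distances in even dimensions over
prime fields), arXiv:2610.01795, 2026.

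\bibitem{Q} R.~Quilodr\'an, The joints problem in $\R^n$,
{\em SIAM J. Discrete Math.} {\bf 23} (2010), 2211--2213.

\bibitem{RS} S.~Rams and M.~Sch\"utt, 64 lines on smooth quartic surfaces,
{\em Math. Ann.} {\bf 362} (2015), 679--698.

\bibitem{Se} B.~Segre, The maximum number of lines lying on a quartic surface,
{\em Quart. J. Math.} {\bf 14} (1943), 86--96.

\bibitem{SS} M.~Sharir and N.~Solomon, Incidences between points and lines on
two- and three-dimensional varieties, arXiv:1609.09026, 2016.

\bibitem{ST} J.~Solymosi and Cs.~D.~T\'oth, On a question of Bourgain about
geometric incidences, {\em Combin. Probab. Comput.} {\bf 17} (2008), 619--625;
arXiv:math/0701392.

\bibitem{SzT} E.~Szemer\'edi and W.~T.~Trotter, Extremal problems in discrete
geometry, {\em Combinatorica} {\bf 3} (1983), 381--392.

\end{thebibliography}

\end{document}
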